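\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\op}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\PM}{\mathrm{PM}^\eps}

\begin{document}
\title{Near-Optimal Long-Run Average Harvesting\\ under Wideband Noise: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nguyen and Yin showed that, for a harvested predator-prey system under wideband noise, a suitable Lipschitz feedback for the limit diffusion is nearly optimal for the long-run average yield. Most of their proof is spent keeping the populations away from extinction, uniformly in the control and the noise parameter. We give a short proof of their theorem. An explicit sum of powers of the two population sizes satisfies a pointwise Lyapunov inequality for all controls at once, and the theorem follows from it by a compactness argument for empirical measures. The proof needs no ergodic analysis on the boundary, no weak convergence of processes, and no Hamilton-Jacobi-Bellman equation.

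\bigskip
\noindent{\bf Keywords.} Harvesting policy; near optimality; long-run average control; wideband noise; Lyapunov function.

\bigskip
\noindent{\bf Subject Classification.} 60H10, 92D25, 93E20.
\end{abstract}

\section{Introduction}\label{sec:int}
A harvesting policy has to weigh the present catch against the survival of the stock. The long-run average yield does this directly, because a policy that exhausts the stock earns nothing in the limit. For one species in a Brownian environment, this criterion is studied in \cite{AH,HNUW}. Nguyen and Yin \cite{NY,NY2} considered a prey $X^\eps$ and a harvested predator $Y^\eps$ in a rapidly jumping environment $\xi^\eps(t)=\xi(t/\eps^2)$:
\begin{equation}\label{model}
\begin{cases}
\dot X^\eps=X^\eps\big[a_1-b_1X^\eps-c_1Y^\eps+\eps^{-1}r_1(\xi^\eps)\big],\\[2pt]
\dot Y^\eps=Y^\eps\big[-a_2-h(Y^\eps)u-b_2Y^\eps+c_2X^\eps+\eps^{-1}r_2(\xi^\eps)\big].
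\end{cases}
\end{equation}
Here $a_i,b_i,c_i>0$, $u(t)$ is the harvesting effort, and $h$ is its effectiveness. Given a revenue function $\Phi$, one wants to maximize
\begin{equation}\label{objective}
J^\eps(u)=\liminf_{T\to\infty}\frac1T\int_0^T\Phi\big(Y^\eps(t)h(Y^\eps(t))u(t)\big)\,dt .
\end{equation}
Their main result \cite[Theorem 3.2]{NY} says that a locally Lipschitz feedback, chosen for the limit diffusion, nearly maximizes \eqref{objective} when $\eps$ is small. Our numbering and comparisons refer to the arXiv text \cite{NY}.

The proof in \cite{NY} verifies the hypotheses of a theorem of Kushner and Runggaldier \cite[Theorem 8]{KR}. The hard hypothesis is tightness in the \emph{open} quadrant. Since a suitable Lyapunov function seemed difficult to find, Nguyen and Yin adapted the method of Bena\"im and Lobry \cite{BL}. They analyze the invariant measures on the axes, compare nearby solutions with solutions on the axes, transfer the estimates to \eqref{model} by weak convergence, and conclude with a log-Laplace estimate and a stopping time decomposition. This takes ten lemmas and an auxiliary theorem. The Lipschitz feedback is obtained separately, from the ergodic Hamilton-Jacobi-Bellman (HJB) equation. The general persistence theory of \cite{Ben,HN}, and its recent application to Lotka-Volterra systems in \cite{RO}, also works through invariant measures on the boundary. It concerns a single uncontrolled process, so it does not directly give the uniformity needed here.

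Our main observation is that an elementary Lyapunov function exists:
\[
V=(1+c_2x+c_1y)+(xy^{p_1})^{-\theta}+(y^{p_2}/x)^{2\theta}.
\]
Each of the last two terms has the wrong drift in part of the quadrant, but the error is of lower order than the negative drift of the sum. The test functions $\ln(R+V)$ then give almost sure bounds on the empirical measures of \eqref{model}. With these bounds we can pass to the limit without using \cite{KR} or the HJB equation. Apart from basic probability, the only result we quote is the classical Lyapunov criterion for a single nondegenerate diffusion (Proposition \ref{prop:classical}).

The other ingredients are known ideas, and we prove the versions we need. Monomials as average Lyapunov functions go back to Hofbauer \cite{Hof}, and the linear term of $V$ and the constraint on $p_1$ are already present in \cite{NY}. Perturbed test functions come from \cite{BP,KR}. Almost sure limits of empirical measures were used in ergodic control by Borkar and Ghosh \cite{BG}, and occupation measures were applied to pathwise costs under wideband noise by Kushner \cite{Kus}. The approximation of Markov controls is in the topology of Borkar \cite{Bor}; general results on near optimality of smooth policies are in \cite{PY}. Comparing a law with its Gaussian smoothing is a standard way to obtain regularity; see, e.g., \cite{DR}.

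Section \ref{sec:form} sets up the problem, Section \ref{sec:main} states the results, and Section \ref{sec:pf} proves them. Section \ref{sec:rem} contains some remarks, and two approximation lemmas are proved in the appendix.

\section{Formulation}\label{sec:form}
We write $\mu(f)=\int f\,d\mu$ and $\R^{2,\circ}_+=(0,\infty)^2$. Efforts take values in $\M=[0,M]$. The assumptions are those of \cite{NY}.

The noise $\xi$ is a pure jump Markov-Feller process on a compact metric space $\Sc$, with generator
\[
Qg(w)=q(w)\int_\Sc[g(\tilde w)-g(w)]\,\Lambda(w,d\tilde w),
\]
where $q$ is continuous and $\Lambda$ is a probability kernel. Its transition function satisfies $\|P(t,w,\cdot)-\bar P\|_{TV}\le C_0e^{-\gamma_0t}$ for a probability measure $\bar P$ and constants $C_0,\gamma_0>0$. Hence, if $g$ is bounded and $\bar P(g)=0$, then
\[
\chi g(w):=\int_0^\infty\!\!\int_\Sc g(\tilde w)P(t,w,d\tilde w)\,dt
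\quad\text{is bounded and}\quad Q\chi g=-g .
\]
The function $r=(r_1,r_2)$ is bounded and $\bar P(r)=0$. With $\psi_i=\chi r_i$, the matrix
\[
A=(a_{ij}),\qquad a_{ij}=\bar P(r_i\psi_j+r_j\psi_i),
\]
is assumed positive definite. The functions $h:\R_+\to[0,1]$ and $\Phi:\R_+\to\R_+$ are Lipschitz and vanish at $0$. Finally,
\begin{equation}\label{positive}
-a_2+c_2\frac{a_1}{b_1}>0 .
\end{equation}
The Lipschitz property of $h$ is stated in the appendix of \cite{NY}. The predator equation is displayed there with $+a_2$, but condition \eqref{positive} and the persistence argument there use the death rate $-a_2$, as we do. Section \ref{sec:rem} treats the other sign.

We identify $(x,y)\in\R^{2,\circ}_+$ with $\zeta=(\ln x,\ln y)\in\R^2$. \emph{All derivatives below are taken with respect to $\zeta$.} On $E=\R^2\times\M$, define
\begin{gather*}
G=(G_1,G_2)=\big(a_1-b_1x-c_1y,\ -a_2-h(y)u-b_2y+c_2x\big),\\
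F=\Phi(yh(y)u),\qquad N=1+c_2x+c_1y .
\end{gather*}
The letter $K$ denotes constants that may change from line to line and never depend on $\eps$, the control, or the initial state. For example,
\begin{equation}\label{growth}
|G|+F\le KN .
\end{equation}
In these coordinates, \eqref{model} and the limit diffusion of \cite{NY} are
\[
\dot\zeta^\eps=G(\zeta^\eps,u)+\eps^{-1}r(\xi^\eps)
\qquad\text{and}\qquad
d\zeta=G(\zeta,u)\,dt+A^{1/2}dW,
\]
where $W$ is a standard planar Brownian motion. Their generators are
\[
\op^\eps_u=\eps^{-2}Q+(G+\eps^{-1}r)\cdot\nabla,
\qquad
\op_u=\tfrac12A:D^2+G\cdot\nabla ,
\]
where $A:D^2=\sum_{i,j}a_{ij}\partial_i\partial_j$. We write $\op\phi$ for the function $(\zeta,u)\mapsto\op_u\phi(\zeta)$ on $E$.

A control for \eqref{model} is \emph{admissible} if it is $\M$-valued and progressively measurable for a filtration with respect to which $\xi^\eps$ is Markov with generator $\eps^{-2}Q$. Initial states lie in $\R^{2,\circ}_+\times\Sc$. On bounded time intervals, \eqref{model} bounds first $X^\eps$, then $Y^\eps$, and hence $\dot\zeta^\eps$. Thus $\zeta^\eps$ exists for all time. Its empirical measures on $E$ are
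\[
\mu_T=\frac1T\int_0^T\delta_{(\zeta^\eps(t),u(t))}\,dt,
\qquad\text{so that}\qquad J^\eps(u)=\liminf_{T\to\infty}\mu_T(F).
\]

As in \cite{NY}, let $\PM$ be the class of feedbacks $u=v(X^\eps,Y^\eps,\xi^\eps)$ under which \eqref{model} has a Markov-Feller solution, and let $\mathfrak J^\eps=\sup_{v\in\PM}J^\eps(v)$. Since $J^\eps(v)$ may be random, we take $\mathfrak J^\eps$ to be the least constant that bounds each $J^\eps(v)$ almost surely. Feedbacks in $\PM$ give admissible controls. So does any Lipschitz feedback $v(x,y)$, since \eqref{model} then has a pathwise unique solution. This solution depends continuously on the initial point and the integrated noise, so it is Markov-Feller when $r$ is continuous. We shall not use the Feller property.

A \emph{relaxed Markov control} for the diffusion is a Borel probability kernel $v(du|\zeta)$ from $\R^2$ to $\M$. It produces the drift $\int G(\zeta,u)v(du|\zeta)$. Borel functions $v:\R^2\to\M$ are identified with Dirac kernels.

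\section{Main Results}\label{sec:main}
The first lemma replaces the boundary analysis of \cite{NY}. By \eqref{positive}, we can fix $p_1,p_2$ with
\begin{equation}\label{exponents}
\frac{b_1}{c_2}<p_1<\frac{a_1}{a_2},\qquad p_2>\frac{c_1}{b_2}.
\end{equation}

\begin{lm}\label{lm:lyap}
There are $\theta,\gamma>0$ such that
\[
V=N+V_1+V_2,\qquad V_1=(xy^{p_1})^{-\theta},\qquad V_2=(y^{p_2}/x)^{2\theta},
\]
tends to infinity as $|\zeta|\to\infty$ and satisfies
\begin{equation}\label{drift}
\op V\le K-\gamma NV\quad\text{on }E .
\end{equation}
\end{lm}

We use the following textbook result; see \cite[Chapters 3--4]{Kha} and \cite[Chapter 2]{ABG} for the process, and \cite[Chapters 2, 4, and 5]{BKRS} for the stationary equation with measurable drift.

\begin{prop}\label{prop:classical}
Let $L=\frac12A:D^2+\beta\cdot\nabla$ on $\R^2$, with $A$ constant and positive definite and $\beta$ Borel and locally bounded. Suppose that $LU\le C-U_0$ for a constant $C$, where $U\in C^2(\R^2)$ and $U_0\in C(\R^2)$ are nonnegative and tend to infinity at infinity. Then the diffusion with generator $L$ does not explode and has an invariant probability measure $\eta$, and $\eta(U_0)\le C$. Moreover, $\eta$ is the only probability measure such that $\eta(L\phi)=0$ for all $\phi\in C_c^\infty(\R^2)$.
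\end{prop}

By \eqref{drift}, the proposition applies under every relaxed Markov control $v$. Let $\eta_v$ be the invariant measure and $\pi_v(d\zeta,du)=\eta_v(d\zeta)v(du|\zeta)$. Let $\G$ be the set of probability measures $\pi$ on $E$ such that $\pi(\op\phi)=0$ for all $\phi\in C_c^\infty(\R^2)$. The proposition gives $\pi_v\in\G$ and
\begin{equation}\label{unique}
\pi=\eta(d\zeta)v(du|\zeta)\in\G\quad\Longrightarrow\quad\pi=\pi_v\ \text{ and }\ \pi(NV)\le K .
\end{equation}
Every probability measure on $E$ can be disintegrated in this form. Hence the optimal value of the diffusion, as defined in \cite{NY}, is
\[
\rho^*:=\sup_v\pi_v(F)=\sup_{\pi\in\G}\pi(F)<\infty .
\]

\begin{lm}\label{lm:smooth}
The value $\rho^*$ is the supremum of $\pi_v(F)$ over functions $v\in C_c^\infty(\R^2;\M)$.
\end{lm}

Such a function, extended by zero to the axes, is Lipschitz in $(x,y)$ on the closed quadrant. We can now state the theorem.

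\begin{thm}\label{thm:main}
For every $\delta>0$ there are a Lipschitz Markov control $u^\delta$ with $\pi_{u^\delta}(F)>\rho^*-\delta$ and a number $\eps_\delta>0$ such that, for all $\eps<\eps_\delta$ and all initial states,
\begin{enumerate}
\item[\rm(i)] $\limsup_{T\to\infty}\mu_T(F)\le\rho^*+\delta$ a.s., under every admissible control;
\item[\rm(ii)] $J^\eps(u^\delta)\ge\rho^*-\delta$ a.s.
\end{enumerate}
In particular, for $\eps<\eps_\delta$,
\[
J^\eps(u^\delta)\le\rho^*+\delta\qquad\text{and}\qquad J^\eps(u^\delta)\ge\mathfrak J^\eps-2\delta\qquad\text{a.s.}
\]
\end{thm}

The last display gives \cite[Theorem 3.2]{NY}, which has $3\delta$ in place of $2\delta$. (The first inequality is printed there without a quantifier on $\eps$; like the second, it is understood for small $\eps$.) Part (i) also covers controls that depend on the whole past, and $\eps_\delta$ does not depend on the initial state.

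\section{Proofs of Results}\label{sec:pf}
\begin{proof}[Proof of Lemma \ref{lm:lyap}]
On $\{V\le R\}$, both $x$ and $y$ are bounded above and $xy^{p_1}$ is bounded away from zero. Hence this set is compact in $\R^{2,\circ}_+$.

Monomials in $x,y$ are exponentials in $\zeta$, and
\begin{equation}\label{monomial}
\op e^{\alpha\cdot\zeta}=\big(\alpha\cdot G+\tfrac12\alpha\cdot A\alpha\big)e^{\alpha\cdot\zeta}.
\end{equation}
In $\op N$ the terms in $xy$ cancel, so for all small $\gamma>0$,
\[
\op N\le KN-c_2b_1x^2-c_1b_2y^2\le(K-\gamma N)N .
\]
By \eqref{exponents} and $h(y)\le Ky$, there is $\kappa>0$ such that
\begin{align*}
-G_1-p_1G_2&=-(a_1-p_1a_2)-(p_1c_2-b_1)x+(c_1+p_1b_2)y+p_1h(y)u\le Ky-\kappa N,\\
-G_1+p_2G_2&=-(a_1+p_2a_2)-(p_2b_2-c_1)y+(b_1+p_2c_2)x-p_2h(y)u\le Kx-\kappa N .
\end{align*}
For $V_1$ and $V_2$, the term $\alpha\cdot G$ in \eqref{monomial} is $\theta$ times the first line and $2\theta$ times the second, respectively. The term $\alpha\cdot A\alpha$ is $O(\theta^2)$, and $N\ge1$. So we can fix $\theta\le\frac12$ with $(p_1+p_2)\theta\le\frac14$, and then $\gamma>0$, so small that
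\[
\op V_1\le(Ky-\gamma N)V_1,\qquad \op V_2\le(Kx-\gamma N)V_2 .
\]
The positive terms are of lower order than $NV$. Indeed, since $x,y\le KN$ and $1\le N\le V$,
\[
yV_1=y^{1-(p_1+p_2)\theta}\,V_2^{1/2}\le KNV^{1/2},
\qquad
xV_2=x^{1-2\theta}y^{2p_2\theta}\le KN^{3/2}\le KNV^{1/2}.
\]
Adding the three estimates gives
\[
\op V\le N\big(KV^{1/2}-\tfrac\gamma2V\big)-\tfrac\gamma2NV .
\]
The first term on the right is positive only on a sublevel set of $V$, where it is bounded. This is \eqref{drift}, with $\gamma/2$ renamed $\gamma$.
\end{proof}

Fix a countable set $\D\subset C_c^\infty(\R^2)$ such that every function in $C_c^\infty(\R^2)$ is a $C^2$-limit of members of $\D$ supported in a common compact set. The next lemma serves for both Lemma \ref{lm:smooth} and Theorem \ref{thm:main}.

\begin{lm}\label{lm:compact}
Let $\nu_k$ be probability measures on $E$ such that
\[
\lim_{R\to\infty}\limsup_{k\to\infty}\nu_k(N\1_{\{V\ge R\}})=0
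\qquad\text{and}\qquad
\lim_{k\to\infty}\nu_k(\op\phi)=0\quad(\phi\in\D).
\]
Then, along a subsequence, $\nu_k$ converges weakly to some $\pi\in\G$ and $\nu_k(F)\to\pi(F)$.
\end{lm}

\begin{proof}
The sets $\{V\le R\}$ are compact in $E$ and $N\ge1$, so the first condition gives tightness. Let $\pi$ be a subsequential limit. Since $F$ is continuous and $0\le F\le KN$, the same condition gives $\nu_k(F)\to\pi(F)$. For $\phi\in\D$, the function $\op\phi$ is bounded and continuous, so $\pi(\op\phi)=0$. By the choice of $\D$, $\pi\in\G$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:smooth}]
Let $v$ be a relaxed Markov control, and let $v_k\in C_c^\infty(\R^2;\M)$ be given by Lemma \ref{lm:chatter}. By \eqref{unique}, $\pi_{v_k}(N\1_{\{V\ge R\}})\le K/R$. Thus, along a subsequence, $\pi_{v_k}\to\pi\in\G$ and $\pi_{v_k}(F)\to\pi(F)$. It suffices to show that $\pi=\pi_v$.

Let $\eta$ be the first marginal of $\pi$. Fix $g\in C_c(E)$, and put
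\[
g_k(\zeta)=g(\zeta,v_k(\zeta)),\qquad \bar g(\zeta)=\int g(\zeta,u)v(du|\zeta).
\]
Let $H_t$ denote convolution with the centered Gaussian density of covariance $tA$. For fixed $t>0$, Lemma \ref{lm:chatter} gives $H_tg_k\to H_t\bar g$ pointwise. These functions are uniformly bounded and uniformly Lipschitz, so the convergence is locally uniform and $\eta_{v_k}(H_tg_k)\to\eta(H_t\bar g)$. Applying Lemma \ref{lm:heat} to $\eta_{v_k}$ and to $\eta$, we get
\[
|\pi(g)-\eta(\bar g)|=\lim_{k\to\infty}|\eta_{v_k}(g_k)-\eta(\bar g)|\le K\sqrt t\,\|g\|_\infty .
\]
Letting $t\to0$ shows that $\pi=\eta(d\zeta)v(du|\zeta)$. By \eqref{unique}, $\pi=\pi_v$.
\end{proof}

We turn to the wideband system.

\begin{lm}\label{lm:path}
There are $\eps_1>0$ and constants $K$ and $K_\phi$, $\phi\in\D$, such that for every $\eps\le\eps_1$, admissible control, and initial state, almost surely,
\begin{align}
\limsup_{T\to\infty}\mu_T(N\1_{\{V\ge R\}})&\le K(R^{-1}+\eps),&&R=1,2,\dots,\label{path1}\\
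\limsup_{T\to\infty}|\mu_T(\op\phi)|&\le K_\phi\,\eps,&&\phi\in\D.\label{path2}
\end{align}
\end{lm}

\begin{proof}
Let $\eps\le1$, and define the bounded functions $\Theta_{ij}=\frac12\chi(r_i\psi_j+r_j\psi_i-a_{ij})$ on $\Sc$. For $\phi\in C^3(\R^2)$, set
\[
\phi^\eps(\zeta,w)=\phi(\zeta)+\eps\,\psi(w)\cdot\nabla\phi(\zeta)+\eps^2\,\Theta(w):D^2\phi(\zeta).
\]
Since $Q\psi=-r$ and $Q\Theta_{ij}=\frac12(a_{ij}-r_i\psi_j-r_j\psi_i)$, we have
\[
\op^\eps_u\phi^\eps=\op_u\phi+\eps\,G\cdot\nabla(\psi\cdot\nabla\phi)+(\eps r+\eps^2G)\cdot\nabla(\Theta:D^2\phi).
\]
Therefore, by \eqref{growth},
\begin{equation}\label{corrector}
|\op^\eps_u\phi^\eps-\op_u\phi|\le K\eps N\big(|D^2\phi|+|D^3\phi|\big).
\end{equation}

Suppose that $\phi$ is bounded below and that $\|\phi\|_*:=\max_{1\le j\le3}\|D^j\phi\|_\infty$ is finite. The process
\[
m(t)=\phi^\eps(\zeta^\eps(t),\xi^\eps(t))-\phi^\eps(\zeta^\eps(0),\xi^\eps(0))-\int_0^t\op^\eps_{u(s)}\phi^\eps(\zeta^\eps(s),\xi^\eps(s))\,ds
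\]
is the compensated sum of the jumps of $\phi^\eps(\zeta^\eps,\xi^\eps)$. These have size at most $K\eps\|\phi\|_*$ and occur at rate at most $\eps^{-2}\max q$. So $m$ is a martingale with $\langle m\rangle_t\le K\|\phi\|_*^2\,t$, and $m(t)/t\to0$ a.s. As $\phi^\eps$ is bounded below, \eqref{corrector} yields
\begin{equation}\label{average}
\liminf_{T\to\infty}\mu_T\big(\op\phi+K\eps\|\phi\|_*N\big)\ge0\quad\text{a.s.}
\end{equation}

Take $\phi_R=\ln(R+V)$ with $R\ge1$. Because $V$ is a positive combination of exponentials in $\zeta$, we have $|D^jV|\le KV$ for $j\le3$. Hence $\|\phi_R\|_*\le K$, uniformly in $R$. By concavity of the logarithm and \eqref{drift},
\[
\op\phi_R\le\frac{\op V}{R+V}\le\frac KR-\frac\gamma2N\1_{\{V\ge R\}} .
\]
Thus \eqref{average} gives
\begin{equation}\label{tail}
\limsup_{T\to\infty}\mu_T\Big(\frac\gamma2N\1_{\{V\ge R\}}-K\eps N\Big)\le\frac KR\quad\text{a.s.}
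\end{equation}
Choose $\eps_1\le1$ with $K\eps_1\le\gamma/4$. Since $V\ge1$, the case $R=1$ shows that $\limsup_T\mu_T(N)\le K$ a.s.\ for $\eps\le\eps_1$. Inserting this bound in \eqref{tail} gives \eqref{path1}. Inserting it in \eqref{average}, applied to $\phi$ and $-\phi$ for $\phi\in\D$, gives \eqref{path2}. Only countably many null sets have been discarded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lm:smooth}, choose $u^\delta\in C_c^\infty(\R^2;\M)$ with $\pi_{u^\delta}(F)>\rho^*-\delta$. Suppose that no $\eps_\delta$ has the stated properties. Then there is a sequence $\eps_k\to0$ such that either (i) fails for every $k$ or (ii) fails for every $k$. The initial state, and in case (i) the control, may depend on $k$.

For each $k$ the failure has positive probability, so it occurs on some sample path that satisfies \eqref{path1} and \eqref{path2}. On this path, choose a large time $T_k$ such that $\nu_k=\mu_{T_k}$ has the following two properties. First, it satisfies the bounds \eqref{path1} and \eqref{path2} up to an error $1/k$, for $R\le k$ and for the first $k$ members of $\D$. Second,
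\[
\nu_k(F)>\rho^*+\delta\ \text{ in case (i)},\qquad \nu_k(F)<\rho^*-\delta\ \text{ in case (ii)}.
\]
By Lemma \ref{lm:compact}, along a subsequence, $\nu_k\to\pi\in\G$ and $\nu_k(F)\to\pi(F)$.

In case (i), $\pi(F)\ge\rho^*+\delta$, which contradicts $\rho^*=\sup_{\G}\pi(F)$. In case (ii), every $\nu_k$ is carried by the closed set $\{(\zeta,u):u=u^\delta(\zeta)\}$, and hence so is $\pi$. Then $\pi=\pi_{u^\delta}$ by \eqref{unique}, so $\pi_{u^\delta}(F)\le\rho^*-\delta$, contrary to the choice of $u^\delta$.

This proves (i) and (ii). Part (i) bounds both $J^\eps(u^\delta)$ and $\mathfrak J^\eps$ by $\rho^*+\delta$, and the last assertion follows from (ii).
\end{proof}

\section{Concluding Remarks}\label{sec:rem}
The proof does not need tightness of the laws of $\zeta^\eps(t)$, which is condition (C1) of \cite{NY} and the object of Section 4 there. That condition nevertheless follows at once. Apply \eqref{corrector} to $V$ and use $|D^jV|\le KV$. For small $\eps$ this gives $V/2\le V^\eps\le2V$ and
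\[
\op^\eps_uV^\eps\le K-\tfrac\gamma2NV\le K-\tfrac\gamma4V^\eps .
\]
By Dynkin's formula, stopped on leaving compact sets, and Fatou's lemma,
\[
\E V(\zeta^\eps(t))\le K\big(1+e^{-\gamma t/4}V(\zeta^\eps(0))\big)
\]
for all $t\ge0$ and all admissible controls.

The signs of the intrinsic growth rates enter only through the choice of $p_1$ and $p_2$. If the predator has growth rate $+a_2$ and $a_1b_2>a_2c_1$, take $p_1>b_1/c_2$ and $c_1/b_2<p_2<a_1/a_2$; the proof is otherwise unchanged. If the rate is $+a_2$ and $a_1b_2\le a_2c_1$, then $b_2G_1-c_1G_2<0$ everywhere when $u=0$. The unharvested diffusion then has no invariant probability measure in the open quadrant, so the stability of all Markov controls, on which the definition of $\rho^*$ in \cite{NY} rests, fails.

Part (i) of Theorem \ref{thm:main} also holds for relaxed controls of \eqref{model}. One replaces $\delta_{u(t)}$ by the control measure in the definition of $\mu_T$. As in \cite{NY}, the argument gives no rate of convergence in $\eps$.

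\appendix
\section{Appendix}\label{sec:apd}
We prove the two facts used for Lemma \ref{lm:smooth}. The first is the classical chattering construction, carried out in space.

\begin{lm}\label{lm:chatter}
For every relaxed Markov control $v$, there are $v_k\in C_c^\infty(\R^2;\M)$ such that
\[
\int g(\zeta,v_k(\zeta))\,d\zeta\longrightarrow\iint g(\zeta,u)\,v(du|\zeta)\,d\zeta
\qquad\text{for all }g\in C_c(E).
\]
\end{lm}

\begin{proof}
Tile $[-k,k)^2$ by squares of side $1/k$. On each square $S$, let $\tilde v_k$ be the quantile function of the probability measure $|S|^{-1}\int_Sv(\cdot|\zeta)\,d\zeta$, evaluated at the first coordinate rescaled to the unit interval. Set $\tilde v_k=0$ elsewhere. If $\zeta_S$ is the center of $S$, then
\[
\int_Sg(\zeta_S,\tilde v_k(\zeta))\,d\zeta=\int_S\int g(\zeta_S,u)\,v(du|\zeta)\,d\zeta .
\]
Since $g$ is uniformly continuous and compactly supported, the claimed convergence holds for $\tilde v_k$. Mollify $\tilde v_k$ to obtain $v_k\in C_c^\infty(\R^2;\M)$ with $\|v_k-\tilde v_k\|_{L^1}\le1/k$. By the same properties of $g$, this does not change the limit.
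\end{proof}

\begin{lm}\label{lm:heat}
If $\eta$ is the first marginal of some $\pi\in\G$, then for all $t>0$ and bounded Borel $f$,
\[
|\eta(H_tf)-\eta(f)|\le K\sqrt t\,\|f\|_\infty .
\]
\end{lm}

\begin{proof}
This is a bound on the total variation of the signed measure $\eta H_t-\eta$, so it suffices to take $f\in C_c^\infty(\R^2)$. The function $\phi=\int_0^tH_sf\,ds$ is bounded together with its derivatives, and
\[
\tfrac12A:D^2\phi=H_tf-f,\qquad
\|\nabla\phi\|_\infty\le K\|f\|_\infty\int_0^ts^{-1/2}ds\le K\sqrt t\,\|f\|_\infty .
\]
By \eqref{growth} and \eqref{unique}, $\pi(|G|)\le K$. Multiplying $\phi$ by cutoff functions and using dominated convergence, we therefore get $\pi(\op\phi)=0$. Hence $|\eta(H_tf-f)|=|\pi(G\cdot\nabla\phi)|\le K\sqrt t\,\|f\|_\infty$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AH} L.H.R. Alvarez E., A. Hening, Optimal sustainable harvesting of populations in random environments, {\it Stochastic Process. Appl.} 150 (2022), 678--698.

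\bibitem{ABG} A. Arapostathis, V.S. Borkar, M.K. Ghosh, {\it Ergodic Control of Diffusion Processes}, Cambridge University Press, 2012.

\bibitem{Ben} M. Bena\"im, Stochastic persistence, arXiv:1806.08450.

\bibitem{BL} M. Bena\"im, C. Lobry, Lotka-Volterra with randomly fluctuating environments or ``how switching between beneficial environments can make survival harder'', {\it Ann. Appl. Probab.} 26 (2016), 3754--3785.

\bibitem{BP} G. Blankenship, G.C. Papanicolaou, Stability and control of stochastic systems with wide-band noise disturbances. I, {\it SIAM J. Appl. Math.} 34 (1978), 437--476.

\bibitem{BKRS} V.I. Bogachev, N.V. Krylov, M. R\"ockner, S.V. Shaposhnikov, {\it Fokker-Planck-Kolmogorov Equations}, American Mathematical Society, 2015.

\bibitem{Bor} V.S. Borkar, A topology for Markov controls, {\it Appl. Math. Optim.} 20 (1989), 55--62.

\bibitem{BG} V.S. Borkar, M.K. Ghosh, Ergodic control of multidimensional diffusions I: The existence results, {\it SIAM J. Control Optim.} 26 (1988), 112--126.

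\bibitem{DR} A. Debussche, M. Romito, Existence of densities for the 3D Navier-Stokes equations driven by Gaussian noise, {\it Probab. Theory Related Fields} 158 (2014), 575--596.

\bibitem{HN} A. Hening, D.H. Nguyen, Coexistence and extinction for stochastic Kolmogorov systems, {\it Ann. Appl. Probab.} 28 (2018), 1893--1942.

\bibitem{HNUW} A. Hening, D.H. Nguyen, S.C. Ungureanu, T.K. Wong, Asymptotic harvesting of populations in random environments, {\it J. Math. Biol.} 78 (2019), 293--329.

\bibitem{Hof} J. Hofbauer, A general cooperation theorem for hypercycles, {\it Monatsh. Math.} 91 (1981), 233--240.

\bibitem{Kha} R.Z. Khasminskii, {\it Stochastic Stability of Differential Equations}, 2nd ed., Springer, 2012.

\bibitem{Kus} H.J. Kushner, {\it Weak Convergence Methods and Singularly Perturbed Stochastic Control and Filtering Problems}, Birkh\"auser, 1990.

\bibitem{KR} H.J. Kushner, W. Runggaldier, Nearly optimal state feedback controls for stochastic systems with wideband noise disturbances, {\it SIAM J. Control Optim.} 25 (1987), 298--315.

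\bibitem{NY} D.H. Nguyen, G. Yin, Long-run average sustainable harvesting policies: Near optimality, arXiv:1710.02890 (2017).

\bibitem{NY2} D.H. Nguyen, G. Yin, Sustainable harvesting policies under long-run average criteria: Near optimality, {\it Appl. Math. Optim.} 81 (2020), 443--478.

\bibitem{PY} S. Pradhan, S. Y\"uksel, Near optimality of Lipschitz and smooth policies in controlled diffusions, arXiv:2405.16223.

\bibitem{RO} J. Ramirez Osorio, Coexistence and extinction in stochastic Lotka-Volterra systems with Volterra-Lyapunov stable interactions, arXiv:2610.28174.

\end{thebibliography}
}
\end{document}
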